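\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\C}{{\cal C}}
\newcommand{\supp}{{\rm supp}}

\title{The canonical pairs of bounded depth Frege systems do not collapse under symmetric reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pudl\'ak conjectured that the canonical disjoint NP pairs of depth~$d$ Frege systems become harder as $d$ grows. He also asked for superpolynomial lower bounds on game schemas, the monotone computation model associated with these pairs. We prove the conjecture, unconditionally and for every~$d$, with respect to reductions that respect the symmetries of the input formula. These include all reductions definable in fixed-point logic with counting; they may be nonuniform and may make adaptive queries within the promise. We also prove it for monotone projections that translate satisfying assignments by ${\rm AC}^0$ circuits. For game schemas of every constant depth we prove exponential lower bounds in two cases: when the schema is symmetric and the strategies are arbitrary, and when the schema is arbitrary and the strategies of one player are certified by ${\rm AC}^0$ circuits. The problem for unrestricted schemas remains open.
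\end{abstract}

\section{Introduction}

The canonical pair of a proof system, defined by Razborov~\cite{razborov}, consists of the satisfiable CNF formulas and those that have short refutations. A polynomial simulation between two systems gives a reduction between their pairs. The converse fails, because a reduction is free to rewrite the formula: $Res(2)$ is stronger than Resolution, yet the two have equivalent pairs~\cite{AB}. So it is natural to ask whether increasing the depth of Frege proofs gives anything that rewriting cannot give.

Pudl\'ak~\cite{P} conjectured that it does. He characterized the pair of depth $d$ Frege systems by games of depth $d+2$. Since a separation with respect to all polynomial reductions would imply ${\rm P}\neq{\rm NP}$, he proposed to look at monotone reductions and at the resulting computation model, the \emph{game schemas}. He separated schemas of depth~1, which are monotone circuits, from schemas of depth~2, which correspond to the canonical pair of Resolution, and asked for a lower bound at depth~2. As far as we know, no two canonical pairs in this hierarchy have been separated since, for any substantial class of reductions.

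In this article we separate all of them. Our main result, Theorem~\ref{t-main}, says that the pair of depth $d+1$ has no \emph{symmetric} reduction to the pair of depth $d$. Roughly speaking, a reduction is symmetric if it sees which variables occur in which clauses, but not the order in which they are written. It may count, compute fixed points, solve linear programs and use advice, and it may ask many questions, provided that they satisfy the promise. We assume nothing about how it transforms proofs or satisfying assignments. Theorem~\ref{t-mono} is the same separation for monotone projections. There symmetry is not needed, but satisfying assignments must be transformed by ${\rm AC}^0$ circuits.

We also obtain exponential lower bounds on game schemas of all constant depths. Theorem~\ref{t-simple} concerns arbitrary schemas in which the winning strategies of one of the players have certificates computable in ${\rm AC}^0$. Theorem~\ref{t-matching} shows that perfect matching is hard for symmetric schemas, whatever the strategies are.

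All four proofs turn a reduction back into a proof. A system that cannot refute a formula $F$ behaves as if $F$ had a satisfying assignment. We use this fictitious assignment to carry a real satisfying assignment over to an output of the reduction that has a short refutation. Each bit of the transported assignment depends on few variables of $F$, so we obtain a short refutation of $F$ itself.

These results fall short of the unrestricted problems. The formulas that separate the pairs are systems of linear equations, and Gaussian elimination decides them. Hence, as with monotone lower bounds for functions in P, nothing follows about general polynomial time. Nor do we have a lower bound for schemas without either of the two restrictions.

We borrow several ideas. Our structures are those of Cai, F\"urer and Immerman~\cite{CFI}, in the form used for linear equations in~\cite{ABD,AD}. The argument of Section~\ref{s5} combines Hella's bijective game~\cite{hella} with the characterization of resolution width in~\cite{ADal}. Closely related connections between definability and proofs are in~\cite{AO,GGPP}. Separating adjacent depths by means of a hard formula of polylogarithmic size is an idea of Impagliazzo and Kraj\'{\i}\v{c}ek~\cite{IK}; we need a version for linear equations that survives local rewriting. The monotone functions of Section~\ref{s6} are the lifted formulas of~\cite{RM,GGKS}, and restricting the preprocessing of only one party is in the spirit of~\cite{FIKK}. Supports are the standard tool for symmetric circuits~\cite{AnD}. Other monotone models for interpolation are compared in~\cite{folwarczny}.

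After recalling the basic notions, we construct the separating equations in Section~\ref{s3}. In Section~\ref{s4} we define symmetric reductions and state the main theorem, whose proof is completed in Section~\ref{s5}. Section~\ref{s6} is about monotone reductions and Section~\ref{s7} about game schemas. We end with open problems.

\section{Basic notions}\label{s2}

\subsection{Bounded depth refutations}

We write $u^1$ for $u$ and $u^0$ for $\neg u$. For a partial assignment $\rho$, the clause $\neg\rho$ consists of the literals that $\rho$ makes false. Resolution derivations may use weakening and the axioms $u\vee\neg u$. Their size is the number of lines plus the number of occurrences of literals. We identify a system of linear equations modulo~2 with the CNF that has one clause for each equation and each assignment to its variables that violates it.

A \emph{circuit} is a sequence of gates $g=l_1\wedge\dots\wedge l_r$, where the $l_i$ are inputs, earlier gates, or their negations. Its depth is the largest number of gates on a path. The \emph{defining clauses} of $g$ are $\neg g\vee l_i$ and $g\vee\neg l_1\vee\dots\vee\neg l_r$. A \emph{depth $d$ refutation} of a CNF $F$ is a resolution refutation of $F$ together with the defining clauses of a circuit of depth at most $d$ in the variables of $F$.

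This system is polynomially equivalent to the depth $d$ sequent calculus used in~\cite{P}. In one direction we introduce a gate for every formula of the proof; in the other we unfold gates into formulas and replace resolution by cut. Depth~0 is Resolution.

The \emph{canonical pair} $\C_d$ consists of the instances $(\phi,S)$ with $\phi$ satisfiable and the instances $(\phi,S)$ where $\phi$ has a depth $d$ refutation of size at most $S$. The number $S$ is written in unary and is at least the size of $\phi$.

We need two known lower bounds. For odd $n$, the Tseitin system $T_n$ has a variable for each of the $2n^2$ edges of the $n\times n$ torus. For each vertex, it has an equation saying that the four incident edges sum to~1. The bijective pigeonhole formula $PHP_n$ says that every vertex of $K_{n+1,n}$ lies in exactly one chosen edge.

\begin{theorem}[\cite{hastad-grid} for $T_n$; \cite{KPW,PBI} for $PHP_n$]\label{t-known}
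For every $d$ there is $\epsilon>0$ such that, for all large $n$, depth $d$ refutations of $T_n$ and of $PHP_n$ have size at least $2^{n^\epsilon}$.
\end{theorem}

\subsection{Refutations with decision trees}

A \emph{tree variable} is a new variable $u$ equipped with a decision tree that queries variables of $F$. We view branches as partial assignments. The defining clauses of $u$ are $\neg\beta\vee u^b$, one for each branch $\beta$, where $b$ is the output of $\beta$.

\begin{definition}
A \emph{$(d,t)$-derivation} from $F$ is a resolution derivation from $F$, the defining clauses of tree variables of depth at most $t$, and the defining clauses of a circuit of depth at most $d$ whose inputs are variables of $F$ and tree variables. All defining clauses count towards the size.
\end{definition}

\begin{fact}\label{f-tree}
Let $C$ be a clause. Suppose there is a decision tree of depth $h$ such that, for every branch $\beta$, the clause $\neg\beta\vee C$ contains an axiom or a clause that is already available. Then $C$ can be derived in $O(2^h)$ further lines, each with at most $h+|C|$ literals.
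\end{fact}

To see this, obtain the clauses $\neg\beta\vee C$ by weakening and resolve along the tree.

Call a clause \emph{valid} if it is true under every assignment to the variables of $F$ when the tree variables are evaluated by their trees. A valid clause with $w$ literals and trees of depth at most $t$, where $t\geq1$, has a derivation of size $2^{O(wt)}$ from the defining clauses. Indeed, we can run the trees one after another and apply Fact~\ref{f-tree}.

The next lemma shows that trees cost only one level of depth.

\begin{lemma}\label{l-remove}
If $F$ has a $(d,t)$-refutation of size $S$, then it has a depth $d+1$ refutation of size $S\cdot2^{O(t)}$.
\end{lemma}

\begin{proof}
For every branch $\beta$ of every tree, introduce a gate $[\beta]$, the conjunction of the literals true in $\beta$. For the tree of $u$ we can derive in size $2^{O(t)}$
\begin{equation}\label{e-branches}
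\bigvee_\beta[\beta]\qquad\mbox{and}\qquad\neg[\beta]\vee\neg[\beta']\quad\mbox{for all }\beta\neq\beta'.
\end{equation}
The first clause follows by Fact~\ref{f-tree}, and the others because two branches disagree on some variable.

Let $B(u^b)$ be the set of branches with output $b$. In every line of the refutation, replace $u^b$ by $\bigvee_{\beta\in B(u^b)}[\beta]$. In every gate, replace an input $u^b$ by the inputs $\neg[\beta]$ for $\beta\in B(u^{1-b})$. The new circuit has depth at most $d+1$.

A defining clause $\neg\beta\vee u^b$ becomes a weakening of $\neg\beta\vee[\beta]$. The axiom $u\vee\neg u$ becomes the first clause of~(\ref{e-branches}). The long defining clause of a gate becomes the long defining clause of the modified gate. The translation of a short defining clause $\neg g\vee u^b$ follows from the first clause of~(\ref{e-branches}) and the new clauses $\neg g\vee\neg[\beta]$, $\beta\in B(u^{1-b})$.

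Finally, consider a step that resolves $C\vee u$ with $D\vee\neg u$. From the translation of $D\vee\neg u$ and~(\ref{e-branches}) we derive the translation of $D$ extended by $\neg[\beta]$, for each $\beta\in B(u)$. We resolve these clauses with the translation of $C\vee u$. This takes $2^{O(t)}$ steps.
\end{proof}

\section{Linear equations that separate the depths}\label{s3}

We need formulas that are easy in depth $d+1$ and remain hard in depth $d$ when trees of constant depth are allowed.

\begin{proposition}\label{p-hard}
For every $d\geq0$ there are unsatisfiable systems $L^{(\ell)}$, $\ell=3,5,7,\dots$, of $\ell^{O(1)}$ linear equations modulo~2, with one to four variables in each equation, such that
\begin{enumerate}
\item $L^{(\ell)}$ has a depth $d+1$ refutation of size $2^{O(\ell)}$;
\item there is no constant $t$ for which the systems $L^{(\ell)}$ have $(d,t)$-refutations of size $2^{O(\ell)}$.
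\end{enumerate}
\end{proposition}

\begin{proof}
We will add auxiliary variables to a Tseitin system in a constant number of stages, and take the first stage at which it is easy.

Let $\epsilon$ be the constant of Theorem~\ref{t-known} for depth $d+1$. Fix an integer $j\geq2/\epsilon$ and put $n=\ell^j$. Then $T_n$ needs size $2^{\ell^2}$ in depth $d+1$, for large $\ell$. Let its variables be $x_1,\dots,x_{2n^2}$ and its equations $E_1,\dots,E_{n^2}$. Let $X_r$ be the set of those $k$ for which $x_k$ occurs an odd number of times in $E_1,\dots,E_r$. Thus $X_0=X_{n^2}=\emptyset$.

Let $2^H$ be the least power of two that is at least $2n^2$. By \emph{blocks} we mean the dyadic subintervals of $[1,2^H]$. For $0\leq r\leq n^2$ and a block $I$, introduce a variable $v_{r,I}$, intended to equal $\sum_{k\in I\cap X_r}x_k$, together with one equation:
\[
\begin{array}{ll}
v_{r,\{k\}}=x_k&\mbox{if }k\in X_r,\\
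v_{r,\{k\}}=0&\mbox{if }k\notin X_r,\\
v_{r,I}=v_{r,I'}+v_{r,I''}&\mbox{if $I'$ and $I''$ are the halves of $I$.}
\end{array}
\]
Let $L_0=T_n$. For $i\geq1$, let $L_i$ be $T_n$ extended by the variables and equations of all blocks of length at most $\ell^i$. For $J=2j+2$, the system $L_J$ contains all blocks.

\medskip\noindent\emph{The system $L_J$ has a resolution refutation of size $\ell^{O(1)}$.} By induction on the length of $I$, we derive $v_{0,I}=0$, $v_{n^2,I}=0$, and, for $r\geq1$,
\[
v_{r,I}=v_{r-1,I}+\sum_{k\in I,\ x_k\ {\rm in}\ E_r}x_k .
\]
Each of these equations has at most six variables and follows from at most four earlier equations. So its clauses can be derived in a constant number of steps. For $I=[1,2^H]$, the equation $E_r$ now gives $v_{r,I}=v_{r-1,I}+1$. We obtain the values of $v_{1,I},v_{2,I},\dots$ one by one. As $n^2$ is odd, we end with $v_{n^2,I}=1$, a contradiction.

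\medskip\noindent\emph{If $t\geq1$ is a constant and $L_i$, $i\geq1$, has $(d,t)$-refutations of size $2^{O(\ell)}$, then $L_{i-1}$ has depth $d+1$ refutations of size $2^{O(\ell)}$.} For $i\geq2$, a block of length at most $\ell^i$ splits into fewer than $2\ell$ maximal blocks of length at most $\ell^{i-1}$. So each new variable of $L_i$ stands for a sum of fewer than $2\ell$ variables of $L_{i-1}$. For $i=1$ this is true as well. We declare the new variables to be tree variables over $L_{i-1}$ that compute these sums.

Composing trees, we make the tree variables of the given refutation into tree variables of depth at most $2\ell t$ over $L_{i-1}$. Their former defining clauses and the clauses of $L_i\setminus L_{i-1}$ are now valid, and they have constant width. Hence each has a derivation of size $2^{O(\ell)}$. We get a $(d,2\ell t)$-refutation of $L_{i-1}$ of size $2^{O(\ell)}$, and we apply Lemma~\ref{l-remove}.

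\medskip
Now let $i$ be the least number such that the systems $L_i$ have depth $d+1$ refutations of size $2^{O(\ell)}$. It exists by the first claim, and it is positive by the choice of $n$. By the second claim, $L^{(\ell)}:=L_i$ has both properties.
\end{proof}

\section{Symmetric reductions}\label{s4}

\subsection{The definition}

We present an instance $(\phi,S)$ as a finite structure. Its elements are the variables of $\phi$, the clauses of $\phi$, and the numbers $1,\dots,S$. There are unary predicates for these three sorts, two binary relations saying that a variable occurs positively or negatively in a clause, and the order on the numbers. Variables and clauses are not ordered.

We use first order logic with counting quantifiers $\exists^{\geq j}x$ and with \emph{queries}. Let $\bar x$ and $\bar y$ be disjoint tuples of variables. Let $V(\bar x)$, $K(\bar y)$, $P_0(\bar x,\bar y)$ and $P_1(\bar x,\bar y)$ be formulas, possibly with other free variables, which we call parameters. For given values of the parameters, they define a CNF. Its variables are the tuples satisfying $V$, its clauses are the tuples satisfying $K$, and the literal $\bar u^b$ belongs to the clause $\bar c$ iff $P_b(\bar u,\bar c)$. The query
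\[
{\rm SAT}_{\bar x,\bar y}(V,K,P_0,P_1)
\]
is a formula that binds $\bar x,\bar y$ and is true iff this CNF is satisfiable. Queries may be nested.

A sentence is \emph{$(d,w)$-legal} on a structure with $N$ elements if it uses at most $w$ distinct variables and every CNF defined by one of its queries, with any parameters, is satisfiable or has a depth $d$ refutation of size at most $N^w$.

\begin{definition}
A \emph{symmetric reduction} of $\C_e$ to $\C_d$ is a constant $w$ and a sequence of sentences $\psi_N$ with the following property. On every instance $(\phi,S)$ with $N$ elements that belongs to one of the two sets of $\C_e$, the sentence $\psi_N$ is $(d,w)$-legal, and it is true iff $\phi$ is satisfiable.
\end{definition}

Let us comment on the scope of this definition. A many-one reduction is the case of a single query. The sentences may be arbitrarily long and need not be computable from $N$. On structures of a given size, formulas of fixed-point logic with counting can be unfolded into formulas with counting quantifiers and boundedly many variables~\cite{otto}. So all reductions definable in that logic are included, with $1,\dots,S$ serving as the numerical sort. That logic has the power of uniform symmetric threshold circuits of polynomial size~\cite{AnD}, and it can express linear programming~\cite{ADH}.

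Reductions that identify tuples by a congruence are included too: keep all the tuples and add clauses $\neg\bar u\vee\bar u'$ for congruent $\bar u,\bar u'$. A typical symmetric reduction is the one from $Res(2)$ to Resolution in~\cite{AB}, which adds a variable for every conjunction of two literals.

\subsection{The main theorem}

\begin{theorem}[Main Theorem]\label{t-main}
For every $d\geq0$, there is a symmetric reduction of $\C_d$ to $\C_{d+1}$, but there is no symmetric reduction of $\C_{d+1}$ to $\C_d$.
\end{theorem}

The first reduction is the identity. For the second part we encode linear equations in a way that does not favor either truth value.

Let $L$ be a system in variables $x_1,\dots,x_n$, with one to four variables in each equation. The CNF $\phi(L)$ has variables $p_{i,0}$ and $p_{i,1}$, and the following clauses:
\begin{enumerate}
\item $p_{i,0}\vee p_{i,1}$ for every $i$;
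\item $(E,a):=\bigvee_{x_i\ {\rm in}\ E}\neg p_{i,a_i}$ for every equation $E$ and every assignment $a$ to its variables that violates it.
\end{enumerate}
Let $L^\circ$ be $L$ with all right-hand sides changed to~0. Then $\phi(L^\circ)$ is satisfiable and has as many variables and clauses as $\phi(L)$.

\begin{lemma}\label{l-sim}
For every $w$ there is a constant $c$ such that the following holds for all $d$, $L$ and $S$. Let $(\phi(L^\circ),S)$ and $(\phi(L),S)$ have $N$ elements each. Suppose that some sentence is $(d,w)$-legal on both structures and true in exactly one of them. Then $L$ has a $(d,4w)$-refutation of size at most $N^c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-main} from Lemma~\ref{l-sim}]
Let $L=L^{(\ell)}$ be the system of Proposition~\ref{p-hard}. If we write $p_{i,1}$ for $x_i$, then every clause of $L$ follows from $\phi(L)$ in at most four steps. Hence $\phi(L)$ has a depth $d+1$ refutation of size at most $S$, for some $S=2^{O(\ell)}$. So $(\phi(L^\circ),S)$ and $(\phi(L),S)$ lie in the two different sets of $\C_{d+1}$, and $N=2^{O(\ell)}$.

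Given a symmetric reduction to $\C_d$, we apply the lemma to $\psi_N$. It yields $(d,4w)$-refutations of $L^{(\ell)}$ of size $2^{O(\ell)}$, contrary to the proposition.
\end{proof}

\section{Proofs from symmetric reductions}\label{s5}

This section is the proof of Lemma~\ref{l-sim}. Denote the two structures by ${\cal A}^\circ$ and $\cal A$, and put $W=4w$.

\subsection{Good assignments}

Let $c_0$ be a constant, large enough in terms of $w$. We define \emph{cheap} clauses by the following process. Start with the clauses of $L$. As long as possible, add a new clause in the variables of $L$ that has at most $W$ literals and has a $(d,W)$-derivation of size at most $N^{c_0}$ from the clauses collected so far.

The process adds at most $(2n+1)^W$ clauses. We can concatenate their derivations after renaming the auxiliary variables apart. So if the empty clause is cheap, then $L$ has a $(d,W)$-refutation of size $N^{O(1)}$ and we are done. Assume from now on that it is not cheap.

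Call a partial assignment $\rho$ \emph{good} if it assigns at most $W$ variables and $\neg\rho$ is not cheap. Cheap clauses are closed under weakening and resolution within width $W$. Therefore:
\begin{enumerate}
\item the empty assignment is good, and restrictions of good assignments are good;
\item a good assignment satisfies every equation of $L$ all of whose variables it assigns;
\item a good assignment has a good extension to any larger set of at most $W$ variables.
\end{enumerate}

\subsection{Shifts}

The \emph{support} of $p_{i,0}$ and of $p_{i,1}$ is $\{x_i\}$. The support of a clause $(E,a)$ is the set of variables of $E$. All other elements have empty support. The support of a tuple is the union of the supports of its entries.

Each structure splits into \emph{fibers}: the pairs $\{p_{i,0},p_{i,1}\}$, the sets of clauses $(E,a)$ with a fixed $E$, and singletons for the remaining elements.

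Let $\rho$ be an assignment defined on the support of an element $e$. We define the \emph{shift} $\rho e$ by
\[
\rho\,p_{i,b}=p_{i,b+\rho(x_i)},\qquad\rho\,(E,a)=(E,a+\rho),
\]
and $\rho e=e$ in the other cases. If $\rho$ satisfies $E$, then $a$ violates the homogeneous version of $E$ iff $a+\rho$ violates $E$. Hence a good $\rho$ maps each fiber of ${\cal A}^\circ$ on whose support it is defined bijectively onto the corresponding fiber of $\cal A$. The inverse map is given by the same formulas.

The next lemma, applied to the whole sentence and the empty assignment, contradicts the hypothesis of Lemma~\ref{l-sim}. Thus it completes the proof.

\begin{lemma}
Let $\theta$ be a subformula of the given sentence, let $\bar e$ be values in ${\cal A}^\circ$ for its free variables, and let $\rho$ be a good assignment defined on $\supp(\bar e)$. Then
\[
{\cal A}^\circ\models\theta(\bar e)\quad\mbox{iff}\quad{\cal A}\models\theta(\rho\bar e).
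\]
\end{lemma}

\begin{proof}
We use induction on $\theta$. We may assume that the domain of $\rho$ is exactly $\supp(\bar e)$.

\medskip\noindent{\bf Atomic formulas and connectives.} Shifts are injective, preserve the sorts and fix the numbers. The variable $p_{i,b}$ occurs in $(E,a)$ iff $x_i$ is in $E$ and $a_i=b$, and a shift adds the same bit to $a_i$ and $b$. Both $p_{i,0}$ and $p_{i,1}$ occur in the clause $p_{i,0}\vee p_{i,1}$. So atomic formulas are preserved. The step for connectives is trivial.

\medskip\noindent{\bf Counting quantifiers.} Let $\theta$ be $\exists^{\geq j}x\,\eta$. Then $\bar e$ has at most $w-1$ entries. For each fiber, choose a good extension of $\rho$ to the support of that fiber, and shift the fiber by it. Together these maps form a bijection from ${\cal A}^\circ$ onto $\cal A$. By the induction assumption, it maps the elements satisfying $\eta(x,\bar e)$ onto the elements satisfying $\eta(x,\rho\bar e)$.

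\medskip\noindent{\bf Queries.} Let $\theta$ be ${\rm SAT}_{\bar x,\bar y}(V,K,P_0,P_1)$. Let $G^\circ$ be the CNF that it defines in ${\cal A}^\circ$ with parameters $\bar e$, and let $G$ be the one that it defines in $\cal A$ with parameters $\rho\bar e$. Suppose that $G^\circ$ has a satisfying assignment $\alpha$ and $G$ is unsatisfiable. (The opposite case is the same, because shifts work in both directions.) By legality, $G$ has a depth $d$ refutation of size at most $N^w$. We will show that $\neg\rho$ is cheap, which is a contradiction.

We make each variable $\bar u$ of $G$ a tree variable. Its tree queries all variables in $\supp(\bar u)$. On a branch $\tau$, it outputs $\alpha(\tau\bar u)$ if $\tau\bar u$ is a variable of $G^\circ$, and $0$ otherwise.

Let $C$ be the clause of $G$ given by a tuple $\bar c$. We derive $\neg\rho\vee C$ using Fact~\ref{f-tree}, with the following decision tree.

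First we query the rest of $\supp(\bar c)$. Let $\sigma\supseteq\rho$ be the resulting assignment. If $\sigma$ is not good, we stop, since $\neg\sigma$ is cheap. If it is good, then $\sigma\bar c$ is a clause of $G^\circ$, by the induction assumption for $K$. Choose a literal $\bar v^b$ of that clause with $\alpha(\bar v)=b$.

Next we query the rest of $\supp(\bar v)$ and obtain $\tau\supseteq\sigma$. The tuples $\bar e,\bar c,\bar v$ have at most $w$ entries altogether, so $\tau$ assigns at most $W$ variables. If $\tau$ is not good, then $\neg\tau$ is cheap. If it is good, put $\bar u=\tau\bar v$. By the induction assumption for $V$ and $P_b$, the tuple $\bar u$ is a variable of $G$ and $\bar u^b$ belongs to $C$. Since $\supp(\bar u)=\supp(\bar v)$, the assignment $\tau$ contains a branch of the tree of $\bar u$. The output of that branch is $\alpha(\tau\bar u)=\alpha(\bar v)=b$. So $\neg\tau\vee C$ contains a defining clause of $\bar u$.

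Thus $\neg\rho\vee C$ has a derivation with $O(2^W)$ lines, for every clause $C$ of $G$. We now follow the refutation of $G$, carrying $\neg\rho$ along, and arrive at $\neg\rho$. The CNF $G$ has at most $N^w$ variables and at most $N^w$ clauses. Hence this is a $(d,W)$-derivation from cheap clauses of size at most $N^{c_0}$, for a suitable $c_0$ depending only on $w$.
\end{proof}

Note that shifts preserve fibers, and fibers have at most eight elements. So the theorem remains true if the reduction is also given a linear preorder of the input whose classes have at most eight elements.

\section{Monotone reductions}\label{s6}

\subsection{Reductions and witnesses}

Let $f$ be a partial monotone Boolean function. Consider a CNF $G$ in which every clause is labeled by~$1$ or by an input variable of $f$. For an input $a$, let $G(a)$ consist of the clauses whose labels are true.

We call $G$ a \emph{monotone reduction of $f$ to $\C_d$ of size $S$} if $G$ has size at most $S$, the CNF $G(a)$ is satisfiable whenever $f(a)=0$, and $G(a)$ has a depth $d$ refutation of size at most $S$ whenever $f(a)=1$.

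Let $F$ be an unsatisfiable CNF with at most four literals in each clause and with variables $x_1,\dots,x_\nu$. Let $m\geq\nu$, and take new variables $y_{i,j}$ for $i\leq\nu$ and $j\leq m$. For $p\in[m]^\nu$, let $C[p]$ be the clause $C$ with each $x_i$ replaced by $y_{i,p_i}$, and let $F[p]=\{C[p]\ |\ C\in F\}$. There are at most $m^4$ distinct clauses $C[p]$ for each $C$.

The function $f_{F,m}$ has one input bit for each of these clauses, so an input is a set of clauses. Its value is $1$ if the set contains some $F[p]$, and $0$ if the set is satisfiable.

For an assignment $y$, let $b(y)$ be the input consisting of all the clauses that $y$ satisfies. A \emph{witness circuit} for a reduction $G$ of $f_{F,m}$ is a circuit that computes from $y$ a satisfying assignment of $G(b(y))$. We put no condition on how the refutations are found.

If $F$ has a short depth $d$ refutation, then $f_{F,m}$ is a restriction of $\C_d$. It reduces to $\C_d$ by the identity, with the identity as a witness circuit. Already for $d=0$ this can be exponentially more succinct than monotone circuits: take a formula with short resolution refutations and large resolution width~\cite{BG} and apply the lower bound of~\cite{GGKS}.

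\begin{theorem}\label{t-mono}
Let $d\geq0$, let $L^{(\ell)}$ be the systems of Proposition~\ref{p-hard}, and let $m=2^\ell$. The functions $f_{L^{(\ell)},m}$ have $m^{O(1)}$ inputs and monotone reductions to $\C_{d+1}$ of size $m^{O(1)}$, with the identity as a witness circuit. They have no monotone reductions to $\C_d$ of size $m^{O(1)}$ with witness circuits of constant depth and size $m^{O(1)}$.
\end{theorem}

\subsection{Proofs from monotone reductions}

\begin{lemma}\label{l-lift}
Let $m$ be large. Suppose that $f_{F,m}$ has a monotone reduction to $\C_d$ of size $S\geq2$ with a witness circuit of depth $c$ that has at most $S$ gates. Put $\gamma=1/(4c+8)$, and let $t\geq1$ be an integer such that
\[
5t\leq m^\gamma\qquad\mbox{and}\qquad6S\leq m^{\gamma t}.
\]
Then $F$ has a $(d,t)$-refutation of size $S^{O(t)}$.
\end{lemma}

\begin{proof}
Let $G$ be the reduction and let $\alpha(y)$ be the output of the witness circuit. For a clause $D=l_1\vee\dots\vee l_r$ of $G$, let $j_D(y)$ be the least $j$ such that $\alpha(y)$ satisfies $l_j$, and $0$ if there is none. The binary digits of $j_D$ can be computed by adding two layers to the circuit, with at most $r$ gates in each. Doing this for all $D$, we get a circuit of depth at most $c+2$ with at most $3S$ gates.

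We use H{\aa}stad's switching lemma~\cite{hastad-sw} in the following form. Let a random restriction leave each variable free with probability $q$ and set the others uniformly. Then a CNF of width $t$ fails to have a decision tree of depth $t$ after the restriction with probability at most $(5qt)^t$.

Apply $c+2$ such restrictions in succession, with $q=m^{-2\gamma}$. If the inputs of a gate have trees of depth $t$, then the gate is a CNF of width $t$. So, layer by layer, all gates get trees of depth $t$, except with probability at most
\[
3S(5qt)^t\leq3Sm^{-\gamma t}\leq1/2.
\]
In the end each variable is free with probability $q^{c+2}=m^{-1/2}$. The probability that some row $y_{i,1},\dots,y_{i,m}$ contains no free variable is at most $me^{-\sqrt m}<1/2$.

Fix a restriction for which neither failure occurs. In each row, choose one free variable $y_{i,p_i}$ and rename it $x_i$. Set all other free variables to~0. Now $y$ is a function of $x$. Every variable of $G$, and every digit of every $j_D$, is computed from $x$ by a tree of depth at most $t$. We view the variables of $G$ as tree variables over $F$.

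Since $f_{F,m}(F[p])=1$, the CNF $G(F[p])$ has a depth $d$ refutation of size at most $S$. It remains to derive its clauses from $F$. Let $D$ be one of them. Its label is $1$ or $C[p]$ for some $C\in F$.

Consider the following decision tree. In the second case, it queries the variables of $C$ and stops if $C$ is false. It then evaluates the digits of $j_D$ and, if $j_D\neq0$, the tree of the variable in $l_{j_D}$. Its depth is $O(t\log S)$.

If a branch $\beta$ falsifies $C$, then $\neg\beta$ contains $C$. Otherwise, extend $\beta$ arbitrarily to a total assignment $x$, and let $y$ be the corresponding table. The label of $D$ is true on the input $b(y)$, so $\alpha(y)$ satisfies $D$. Hence $j_D\neq0$ and $l_{j_D}$ is true. This means that $\neg\beta\vee D$ contains a defining clause of the variable in $l_{j_D}$. By Fact~\ref{f-tree}, $D$ has a derivation of size $S^{O(t)}$.
\end{proof}

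\begin{proof}[Proof of Theorem~\ref{t-mono}]
The upper bound is part~1 of Proposition~\ref{p-hard}. If $c$ is a constant and $S=m^{O(1)}$, then Lemma~\ref{l-lift} applies with a constant $t$. It gives $(d,t)$-refutations of size $m^{O(1)}=2^{O(\ell)}$, contrary to part~2.
\end{proof}

\section{Game schemas}\label{s7}

\subsection{Schemas as reductions}

We recall the games of~\cite{P}. Two players take turns in rewriting the squares of a tape. They sweep it $k$ times, changing direction at the ends; $k$ is the \emph{depth} of the game. The legal moves depend on the symbol just played and the symbol in the next square, and the last symbol played determines the winner. A strategy is \emph{positional} if it depends only on these two symbols, the round and the square.

In a \emph{schema}, each symbol is labeled by $0$, $1$ or an input variable. Player~I wins if the label of the last symbol is true. The schema \emph{represents} $f$ if Player~I has a positional winning strategy when $f=1$ and Player~II has one when $f=0$. Its size is the length of the tape plus the size of the alphabet.

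In Section~5 of~\cite{P}, a game is translated into two CNFs, $\Phi$ for Player~I and $\Psi$ for Player~II. The variables of each describe a positional strategy and a set of \emph{positions}, where a position is a square together with the symbols written in it so far. The clauses say that the strategy always offers a legal move, that the set contains the initial position, and that it is closed under play consistent with the strategy. In addition, there is a unit clause that excludes each final position lost by the player. We call a satisfying assignment a \emph{certificate}.

\begin{theorem}[\cite{P}, Lemmas 5.1 and 5.2]\label{t-P}
Let $k$ be a constant. The CNFs $\Phi$ and $\Psi$ of a game of depth $k$ have disjoint variables and polynomial size. Each is satisfiable if the respective player has a positional winning strategy. The CNF $\Phi\wedge\Psi$ has a depth $k-1$ refutation of polynomial size.
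\end{theorem}

If one player has a certificate, we can substitute it into this refutation and obtain a refutation of the other player's CNF. In a schema, only the unit clauses for final positions depend on the input. Hence a depth $k$ schema for $f$ gives a monotone reduction of $f$ to $\C_{k-1}$ of polynomial size, namely $\Psi$ with these unit clauses labeled. Its satisfying assignments are the certificates of Player~II.

\subsection{Schemas in which one player is simple}

Let $f_n=f_{T_n,m}$ with $m=2n^2$. This function has $n^{O(1)}$ inputs. It extends to a total monotone function in P: accept iff the equations all of whose clauses are present form an inconsistent system.

\begin{theorem}\label{t-simple}
For all $k$ and $c$ there is $\delta>0$ such that the following holds for all large odd $n$. Suppose that a depth $k$ schema represents $f_n$, and a circuit of depth $c$ computes from $y$ a certificate of Player~II for the input $b(y)$. Then the schema or the circuit has size at least $2^{n^\delta}$.
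\end{theorem}

\begin{proof}
Otherwise we have a monotone reduction to $\C_{k-1}$ and a witness circuit, both of size at most $S=2^{O(n^\delta)}$. For $\delta<1/(4c+8)$ and large $n$, Lemma~\ref{l-lift} applies with $t=\lceil n^\delta\rceil$. Together with Lemma~\ref{l-remove}, it gives a depth $k$ refutation of $T_n$ of size $2^{O(n^{2\delta})}$. For small $\delta$, this contradicts Theorem~\ref{t-known}.
\end{proof}

\subsection{Symmetric schemas}

In~\cite{P} a player always chooses between two moves, which leaves little room for symmetry. We therefore allow any nonempty set of legal moves. The proof of Theorem~\ref{t-P} is not affected: the number of moves enters it only as the length of the clauses saying that the strategy offers a move.

Let the inputs $z_{ij}$, $i,j\in[n]$, be the edges of a bipartite graph. The group $S_n$ acts on the right vertices by $\pi z_{ij}=z_{i\pi(j)}$. A schema is \emph{symmetric} if $S_n$ acts on its alphabet so that the blank symbol is fixed, the legal moves are preserved, and the label of $\pi a$ is the image of the label of $a$.

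\begin{theorem}\label{t-matching}
For every $k$ there is $\delta>0$ such that, for all large odd $n$, every symmetric depth $k$ schema that represents the bipartite perfect matching function has size at least $2^{n^\delta}$.
\end{theorem}

\begin{proof}
This time we use the CNF $\Phi$ of Player~I. For a graph $H$, let $\Phi(H)$ be its version for the input $H$. Some clauses are always present. Each of the others is labeled by a pair $(i,j)$ and is present iff $(i,j)\notin H$. The group $S_n$ permutes the variables and the labeled clauses.

Let $n=2h+1$, and let $H_0$ be the disjoint union of $K_{h+1,h}$ and $K_{h,h+1}$. It has no perfect matching, so $\Phi(H_0)$ has a depth $k-1$ refutation. Let $S$ be a bound, polynomial in the size of the schema, on the size of this refutation and of the whole labeled CNF. Let $I=\{(i,i)\ |\ i\in[n]\}$, and let $\alpha$ satisfy $\Phi(I)$.

Put $t=\lfloor\log_2S\rfloor+1$. We may assume that $3t\leq n-2$, for otherwise $S=2^{\Omega(n)}$.

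\paragraph{Supports.} For odd $n>8$ and $t\leq n/2$, a subgroup of $S_n$ of index less than $\binom nt$ contains all even permutations that fix pointwise some set of fewer than $t$ points (\cite{DM}, Theorem~5.2B). We have $S<2^t\leq\binom nt$. So for every variable or labeled clause $u$ we can choose a set $\supp(u)\subseteq[n]$ of size less than $t$ such that every even permutation fixing it pointwise fixes $u$.

We say that a permutation $\pi$ extends a partial matching $\mu$ if $\pi(i)=j$ for all $(i,j)\in\mu$. Every matching with at most $3t$ edges has an even extension. For even extensions $\pi$ of $\mu$, the object $\pi^{-1}u$ depends only on $\mu$ if $\mu$ covers $\supp(u)$ on the right. Likewise, $\pi u$ depends only on $\mu$ if $\mu$ covers $\supp(u)$ on the left.

\paragraph{The substitution.} Let $M$ be the CNF with a variable $x_e$ for every edge $e$ of $H_0$ which says that each vertex lies in exactly one chosen edge. For a matching $\mu\subseteq H_0$, write $\neg\mu$ for $\bigvee_{e\in\mu}\neg x_e$.

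Let $u$ be a variable of $\Phi$. To each matching $\mu\subseteq H_0$ whose right ends are exactly $\supp(u)$, assign the value $\alpha(\pi^{-1}u)$, where $\pi$ is any even extension of $\mu$. Define $u$ by a circuit of depth~2, as the disjunction of the conjunctions $\bigwedge_{e\in\mu}x_e$ over the $\mu$ with value~1. Two distinct matchings with the same right ends conflict at some vertex. Hence, for every $\mu$ with value $b$, we can derive from $M$, in size $n^{O(t)}$, the clause
\begin{equation}\label{e-mu}
\neg\mu\vee u^b.
\end{equation}

\paragraph{Deriving the clauses.} Let $D$ be a clause of $\Phi(H_0)$. We use a tree that builds a matching in $H_0$. To query an uncovered vertex means to branch over the edges at that vertex that are disjoint from the current matching.

First query the right vertices in $\supp(D)$. If $D$ has a label $(i,j)$, query also the right vertex $j$. As $(i,j)\notin H_0$, the vertex $j$ is then matched to a vertex other than $i$. So for all even extensions $\pi$, the clause $\pi^{-1}D$ is the same, and it belongs to $\Phi(I)$. Choose a literal $v^b$ in it with $\alpha(v)=b$.

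Next query the left vertices in $\supp(v)$. This determines $u=\pi v$, and $u^b$ belongs to $D$. Finally, query the right vertices in $\supp(u)$. Since $\alpha(\pi^{-1}u)=\alpha(v)=b$, the resulting matching $\mu'$ has the property that $\neg\mu'\vee D$ contains a clause~(\ref{e-mu}).

The tree has depth at most $3t$. We derive $\neg\mu\vee D$ for its nodes $\mu$, from the leaves to the root. At each node we resolve the clause saying that the queried vertex is covered with the clauses of the children. Edges that conflict with $\mu$ are removed using the clauses $\neg x_e\vee\neg x_{e'}$ of $M$. Thus $D$ has a derivation of size $Sn^{O(t)}$.

It follows that $M$ has a depth $k+1$ refutation of size $S^{O(1)}n^{O(t)}=2^{O(\log S\log n)}$. Identifying the variables of the two components of $H_0$ turns $M$ into $PHP_h$. Theorem~\ref{t-known} now gives $\log S\geq n^{\Omega(1)}$.
\end{proof}

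\section{Open problems}

The main question left is the one asked in~\cite{P}.

\begin{problem}
Remove the assumption about certificates from Theorem~\ref{t-simple}, at least for depth~2.
\end{problem}

Our proof fixes the input of one player and simplifies the certificates of the other by a random restriction. It breaks down when both players compute arbitrary functions. The same obstacle appears in proving lower bounds on bounded depth circuits with preprocessing of both inputs~\cite{FIKK}.

A reduction that can solve linear equations modulo~2 distinguishes the structures that we used in Theorem~\ref{t-main}. Other separating formulas may resist it.

\begin{problem}
Does Theorem~\ref{t-main} hold for reductions that may compute ranks of matrices over all finite fields?
\end{problem}

Finally, we used the promise in an essential way when we turned a query into a derivation.

\begin{problem}
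Does Theorem~\ref{t-main} hold for symmetric reductions whose queries may violate the promise, and which must be correct for every isomorphism-invariant way of answering such queries?
\end{problem}

\end{document}
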